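# A short proof of Veloso's extension theorem for intransitive linear Lie equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veloso proved that a formal isomorphism between two intransitive linear Lie equations, given along a transversal to the orbits, extends to a neighbourhood of the transversal. We give a self-contained proof that uses only the chain rule and the basic theory of ordinary differential equations. The point is that the failure of a suitable flow to preserve the equation satisfies a homogeneous linear ODE.

## 1. Introduction

### Previous results

Goldschmidt [G] showed that a transitive linear Lie equation is determined, up to formal isomorphism, by its structure at one point. Veloso [V, Theorem 5.1] extended this to intransitive equations, with the point replaced by a transversal to the orbits. I know of no other proof of Veloso's theorem. His proof rests on:

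- three brackets on jets of vector fields, and their Frölicher–Nijenhuis extension to forms [V, §§2.2–2.3];
- the nonlinear Spencer operator [V, §2.4];
- a theory of partial connections, including their curvature, parallel sections and transformation law [V, §3];
- the Lie groupoid integrating the prolonged equation [V, §4].

It then treats the directions along the orbits and across the orbits by separate arguments.

Pfaffian groupoids give a more recent framework for such questions. Crainic, Salazar and Struchiner [CSS] prove that Spencer operators correspond to multiplicative forms on source-simply-connected Lie groupoids. Accornero and Cattafi [AC] prove that a full transitive Pfaffian groupoid is Morita equivalent to its isotropy. To apply this framework here, one would first have to integrate the linear equation to a groupoid.

### What is new

We prove Veloso's theorem, with the same hypotheses and conclusion, without any of these tools. They are replaced by one lemma, proved in §3.2 by differentiating one function along a path. The lemma handles all directions at once. No result from the theory of Lie equations, Lie algebroids or Lie groupoids is used.

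The proof also specifies a domain for the extension: any neighbourhood that contracts onto the transversal along the orbits. Section 4 shows that some condition on the domain is necessary.

### Credit for ideas

The product formula (8) for the extension is Veloso's. Our contribution is the direct construction of its factors and the short verification that it works. The description of the action on jets as a push-forward comes from the calculus on the diagonal [M, KS]. The chain rule in §3.1 is a form of the multiplicativity of the Cartan form [CSS]. The factorisation in §3.2 expresses in coordinates the classical action of $R^{k+1}$ on $J^kT/R^k$. Transport by flows along a contraction is a standard method for normal forms around transversals; see [BLM].

## 2. Definitions and statement

Everything is $C^\infty$, and $k\ge 0$. The manifolds $M$ and $M'$ have the same dimension, and $T,T'$ are their tangent bundles. In coordinates, $[a,b]=db\cdot a-da\cdot b$.

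### Linear Lie equations

Let $R^k\subset J^kT$ be a vector subbundle. Over a small chart it is the kernel of a fibrewise surjective linear map $J^kT\to\mathbb R^m$. Write this map as a differential operator $P=\sum_{|\alpha|\le k}P_\alpha\partial^\alpha$. Then $R^k$ and its *prolongation* $R^{k+1}$ are given by

$$
\begin{aligned}
j^k_pb\in R^k&\iff (Pb)(p)=0,\\
j^{k+1}_pb\in R^{k+1}&\iff (Pb)(p)=0\ \text{ and }\ d(Pb)(p)=0 .
\end{aligned}\tag{1}
$$

The second condition says that the section $j^kb$ is tangent to $R^k$ at $p$, so it does not depend on $P$.

We call $R^k$ a *linear Lie equation* if $R^{k+1}$ is a vector subbundle and:

- **(L1)** the projection $R^{k+1}\to R^k$ is onto;
- **(L2)** if $j_p^{k+1}a$ and $j_p^{k+1}b$ lie in $R^{k+1}$, then $j^k_p[a,b]\in R^k$.

It is *intransitive*, with orbit distribution $V$, if $V\subset T$ is an integrable subbundle, $R^k\subset J^kV$, and the evaluation map $R^k\to V$ is onto. Differentiating the equations of $J^kV$ in a foliated chart shows that then $R^{k+1}\subset J^{k+1}V$.

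These are Definitions 4.1, 4.2 and 5.1 of [V], written pointwise.

### The action on jets

A *family* is a collection of germs of diffeomorphisms $h_s:(M,p_s)\to(M',q_s)$, indexed by a manifold $S$, such that $p_s$ is smooth in $s$ and $h_s(z)$ is smooth in $(s,z)$ for $z$ near $p_s$. We write $d$ for the derivative in $z$. For $v\in T_sS$, we write $\partial_v$ for the derivative in $s$ at fixed $z$.

For a germ of vector field $\theta$ at $p_s$, put

$$
h^v\theta=(\partial_vh_s+dh_s\cdot\theta)\circ h_s^{-1}. \tag{2}
$$

This is a germ of vector field at $q_s$. The pair $(v,h^v\theta)$ is the push-forward of $(v,\theta)$ under $(s,z)\mapsto(s,h_s(z))$.

Let $Q^{k+1}$ be the manifold of $(k+1)$-jets of local diffeomorphisms from $M$ to $M'$. It is fibred over $M$ by the source map, and $\beta$ denotes the target map. Let $F$ be a section of $Q^{k+1}$ over a submanifold $S\subset M$, possibly open, such that $f=\beta F$ is a diffeomorphism onto a submanifold $S'\subset M'$. Locally, $F(s)=j_s^{k+1}h_s$ for a family $h$, for example the family of Taylor polynomials. Define the isomorphism

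$$
\begin{gathered}
F_*:TS\oplus J^kT|_S\to TS'\oplus J^kT'|_{S'},\\
F_*(v+j^k_s\theta)=f_*v+j^k_{f(s)}(h^v\theta).
\end{gathered}\tag{3}
$$

Two choices of $h$ differ by $O(|z-s|^{k+2})$. Their first derivatives differ by $O(|z-s|^{k+1})$, so they give the same $F_*$.

Formula (3) is the action defined in [V, §2.2]: push forward by $(s,z)\mapsto(f(s),h_s(z))$, then take the $k$-jet in the second variable on the diagonal.

### The theorem

As in [V], let $N\subset M$ be a transversal to $V$ that meets each leaf once, and let $\rho:M\to N$ be the submersion that projects along the leaves. This can always be arranged locally. Take $V',N',\rho'$ likewise on $M'$. For a diffeomorphism $\phi:N\to N'$, let $Q^{k+1}_\phi\subset Q^{k+1}$ consist of the jets of local diffeomorphisms $\tau$ with $\rho'\tau=\phi\rho$.

A *contraction* of an open set $U\supset N$ is a smooth family of paths $c_p:[0,1]\to M$, $p\in U$, such that $c_p$ runs inside a leaf from $\rho(p)$ to $p$ and is constant when $p\in N$.

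The setting of [V] is local, with coordinates in which $\rho(x,y)=(x,0)$. On a coordinate box one can take $U=M$ and $c_{(x,y)}(t)=(x,ty)$. In general, choose a Riemannian metric. The leafwise exponential map identifies a neighbourhood of the zero section of $V|_N$ with a neighbourhood $U$ of $N$, and $c_{\exp w}(t)=\exp(tw)$ is a contraction of $U$.

**Theorem (Veloso).** *Let $R^k$ and $R'^k$ be intransitive linear Lie equations on $M$ and $M'$, with orbit distributions $V$ and $V'$. Let $\Phi:N\to Q_\phi^{k+1}$ be a section with $\beta\Phi=\phi$ and*

$$
\Phi_*(TN\oplus R^k|_N)=TN'\oplus R'^k|_{N'}.
$$

*Let $f:M\to M'$ be any diffeomorphism with $f_*V=V'$ and $f|_N=\phi$. Then there is a section $F$ of $Q_\phi^{k+1}$ over a neighbourhood $U$ of $N$ such that*

$$
F|_N=\Phi,\qquad \beta F=f|_U,\qquad F_*\big((T\oplus R^k)|_U\big)=(T'\oplus R'^k)|_{f(U)} .
$$

*One may take for $U$ any open neighbourhood of $N$ that has a contraction.*

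## 3. Proof

### 3.1. Admissible families

Call a family $h_s:(M,p_s)\to(M',q_s)$ *admissible* if, for all $s$, all $v\in T_sS$ and all $\theta$,

$$
j^k_{p_s}\theta\in R^k\iff j^k_{q_s}(h^v\theta)\in R'^k .
$$

We use the same word for families from $M$ to $M$ or from $M'$ to $M'$, with the appropriate equation on each side. If $F(s)=j_s^{k+1}h_s$, then (3) gives

$$
F_*(TS\oplus R^k|_S)=TS'\oplus R'^k|_{S'}\iff h\text{ is admissible}. \tag{4}
$$

Since (2) is a push-forward, the chain rule gives

$$
(g\circ h)^v=g^v\circ h^v,\qquad (h^{-1})^v=(h^v)^{-1},\qquad (h_{r(\cdot)})^v=h^{r_*v},
$$

where $r$ is any smooth map into the parameter manifold. Hence **composites, inverses and reparametrisations of admissible families are admissible.**

### 3.2. Flows are admissible

**Lemma.** *Let $R^k$ be a linear Lie equation on $M$. Let $c_s:[0,1]\to M$, $s\in S$, be a smooth family of paths. Let $a_{s,t}$ be a smooth family of vector fields, defined near $c_s(t)$, such that*

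$$
a_{s,t}(c_s(t))=\dot c_s(t),\qquad j^{k+1}_{c_s(t)}a_{s,t}\in R^{k+1}. \tag{5}
$$

*Let $g_{s,t}$ be the flow, defined by $\partial_tg_{s,t}=a_{s,t}\circ g_{s,t}$ and $g_{s,0}=\mathrm{id}$. Then the family $g_{s,1}:(M,c_s(0))\to(M,c_s(1))$ is admissible.*

*Proof.* The path $c_s$ is an integral curve defined on all of $[0,1]$. So the flow exists up to time $1$ near $c_s(0)$ and is smooth in all variables.

Fix $s$, a vector $v\in T_sS$ and a germ $\theta$ at $c_s(0)$. We omit the index $s$ where possible. Put $b_t=(g_{\cdot,t})^v\theta$, so that

$$
b_0=\theta,\qquad b_t\circ g_t=\partial_vg_t+dg_t\cdot\theta .
$$

We must show that the condition $j^k_{c(t)}b_t\in R^k$ holds at $t=0$ if and only if it holds at $t=1$. We show that it is independent of $t$. By subdividing $[0,1]$, it suffices to do so on an interval where $c(t)$ stays in one chart with an operator $P$ as in (1).

Differentiate the formula for $b_t\circ g_t$ in $t$:

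$$
\begin{aligned}
(\partial_tb+db\cdot a)\circ g
&=(\partial_va)\circ g+(da\circ g)\cdot(\partial_vg+dg\cdot\theta)\\
&=(\partial_va+da\cdot b)\circ g .
\end{aligned}
$$

Thus $\partial_tb=\partial_va-[a,b]$. Since $\dot c(t)=a_t(c(t))$, the function $u(t)=(Pb_t)(c(t))$ satisfies

$$
\dot u(t)=(P\,\partial_va_t)(c(t))+K_t(b_t), \tag{6}
$$

where, for any germ of vector field $\eta$ at $c(t)$,

$$
K_t(\eta)=\big(d(P\eta)\cdot a_t-P[a_t,\eta]\big)(c(t)). \tag{7}
$$

*The first term of (6) is zero.* By (5) and (1), $(Pa_{s,t})(c_s(t))=0$ for all $s$. Differentiating in the direction $v$ gives

$$
(P\,\partial_va_t)(c(t))+d(Pa_t)(c(t))\cdot\partial_vc(t)=0 .
$$

Here $d(Pa_t)(c(t))=0$, again by (5) and (1).

*The second term of (6) is linear in $u$.* In both $d(P\eta)\cdot a_t$ and $P[a_t,\eta]$, the part of order $k+1$ in $\eta$ is

$$
\sum_i\sum_{|\alpha|=k}a_t^i\,P_\alpha\,\partial_i\partial^\alpha\eta .
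$$

These parts cancel in (7). So $K_t$ is a linear function of the $k$-jet $j^k_{c(t)}\eta$, depending smoothly on $t$.

This function vanishes on $R^k_{c(t)}$. Indeed, by (L1), each element of $R^k_{c(t)}$ is the $k$-jet of some $\eta$ with $j^{k+1}_{c(t)}\eta\in R^{k+1}$. For this $\eta$, the first term of (7) vanishes by (1), and the second vanishes by (L2).

Therefore $K_t$ factors through the surjection $j^k_{c(t)}\eta\mapsto(P\eta)(c(t))$, whose kernel is $R^k_{c(t)}$. That is, $K_t(\eta)=C(t)\,(P\eta)(c(t))$ for a smooth $m\times m$ matrix $C(t)$. Equation (6) becomes

$$
\dot u=C(t)\,u .
$$

A solution of a homogeneous linear ODE vanishes everywhere or nowhere. By (1), $u(t)=0$ means $j^k_{c(t)}b_t\in R^k$. ∎

### 3.3. Proof of the theorem

The evaluation map $R^{k+1}\to V$ is onto, by (L1) and intransitivity. Choose a vector bundle right inverse $\lambda$. For $w\in V_q$, let $A_w$ be the Taylor polynomial of the jet $\lambda(w)$ in a foliated chart. If several charts are needed, average these polynomials with a partition of unity evaluated at $q$. Then $A_w$ is a vector field near $q$, depending smoothly on $w$, and

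$$
A_w(q)=w,\qquad j_q^{k+1}A_w\in R^{k+1},\qquad A_0=0 .
$$

It is tangent to $V$ because $R^{k+1}\subset J^{k+1}V$.

Let $c$ be a contraction of $U$. Apply the Lemma with $S=U$ and $a_{p,t}=A_{\dot c_p(t)}$. We obtain an admissible family

$$
g_p:(M,\rho(p))\to(M,p),\qquad p\in U .
$$

It satisfies $\rho g_p=\rho$, because the fields are tangent to $V$. For $p\in N$ we have $g_p=\mathrm{id}$, because $c_p$ is constant.

The paths $f\circ c_p$ are tangent to $V'$ and run from $\phi\rho(p)$ to $f(p)$. The same construction on $M'$ gives an admissible family

$$
g'_p:(M',\phi\rho(p))\to(M',f(p)),\qquad p\in U,
$$

with $\rho'g'_p=\rho'$, and with $g'_p=\mathrm{id}$ for $p\in N$. Define

$$
F(p)=j^{k+1}_{\phi\rho(p)}g'_p\,\cdot\,\Phi(\rho(p))\,\cdot\,\big(j^{k+1}_{\rho(p)}g_p\big)^{-1}. \tag{8}
$$

This is a smooth section over $U$ with $\beta F=f|_U$ and $F|_N=\Phi$. It takes values in $Q^{k+1}_\phi$, because $\Phi$ does and because $g_p$ and $g'_p$ preserve $\rho$ and $\rho'$.

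Finally, write $\Phi(x)=j_x^{k+1}\varphi_x$ locally on $N$. By the hypothesis and (4), the family $\varphi$ is admissible. By §3.1, so is the family

$$
g'_p\circ\varphi_{\rho(p)}\circ g_p^{-1}.
$$

This family represents $F$. By (4), $F_*$ maps $(T\oplus R^k)|_U$ onto $(T'\oplus R'^k)|_{f(U)}$. ∎

## 4. Two remarks

Neither remark is needed for the proof.

**Analytic data.** Suppose the data are real analytic, and work in a coordinate box with $c_{(x,y)}(t)=(x,ty)$. Take for $\lambda$ the right inverse of least Euclidean norm in jet coordinates, which is analytic, and do the same on $M'$. The flows are then analytic, and so is $F$.

**Some condition on the domain is necessary.** The theorem is local in [V], and it becomes false if one demands $U=M$ for arbitrary $M$.

Take $M=M'=\mathbb R^2\setminus\{0\}$ and $V=V'=T$. Let $N=N'$ be a point and let $f=\mathrm{id}$. For a line field $\ell$, let $R^1(\ell)$ consist of the 1-jets of vector fields preserving $\ell$. In coordinates where $\ell=\mathbb R\partial_1$, this is the equation $\partial_1b^2=0$. Every jet in this equation or its prolongation is the jet of a solution, and solutions are closed under brackets. So $R^1(\ell)$ is a linear Lie equation.

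Let $\ell$ be constant, and let $\ell'$ be spanned by $(\cos\frac\vartheta2,\sin\frac\vartheta2)$, where $\vartheta$ is the polar angle. Any two line fields are locally diffeomorphic, so a jet $\Phi$ satisfying the hypothesis exists.

Suppose $F$ existed on all of $M$. The jets in $R^1(\ell)_p$ with value zero form the algebra of endomorphisms of $T_pM$ that preserve $\ell_p$. This algebra has $\ell_p$ as its only invariant line. On these jets, $F_*$ is conjugation by the linear part of $F(p)$. That linear part would therefore give a bundle isomorphism $\ell\cong\ell'$. This is impossible, since $\ell$ is orientable and $\ell'$ is not.
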